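\documentclass[aps,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Optimal Solution of the Quantum Box Problem under Joint Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the three-box problem a post-selected particle is certain to be found in
either of two boxes, but never in both, and the post-selection succeeds once
in nine runs. We take $m$ particles and $N>m$ boxes, and demand that any $k$
boxes, opened together, all be found occupied. We determine the largest
post-selection probability for every $m$, $N$ and $k$, and construct states
that attain it. It exceeds that of the Aharonov--Vaidman multiple-shutter
scheme for every $k\geq2$, and it tends to one precisely when $k^2(N-m)/m$
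tends to zero. Entanglement is essential: for unentangled preparations the
best probability is $2^{-k}$, up to polynomial factors in $k$.
\end{abstract}

\maketitle

Weak measurement \cite{aav} gives experimental access to a quantum system
between its preparation and a later post-selection. The three-box problem of
Aharonov and Vaidman \cite{box} shows how odd the results can be. A particle
prepared in $(|A\rangle+|B\rangle+|C\rangle)/\sqrt3$ and later found in
$(|A\rangle+|B\rangle-|C\rangle)/\sqrt3$ has weak probabilities $+1$, $+1$
and $-1$ for the three boxes. Resch, Lundeen and Steinberg \cite{rls}
observed these values in a three-rail interferometer, and found that the two
values $+1$ persist when the measurement is made strong. The effect has two
limitations. The post-selection succeeds with probability only $1/9$.
Moreover, as those authors pointed out, the joint weak probability for A and
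B is zero, so that the appearance of two occupied boxes does not survive a
joint test.

Joint weak measurements have since been performed on photon pairs
\cite{hardy}, and box paradoxes have been related to contextuality
\cite{context} and to coherence \cite{kanjilal}. Many-particle examples are
known in which the product rule fails only at high order, or in which the
pigeonhole principle is violated \cite{many}. The work closest to ours is
again due to Aharonov and Vaidman \cite{shutter}, who showed that $k$ pre- and
post-selected shutters can close $N$ slits against $k$ photons; the case of one
shutter and two slits has been realized \cite{okamoto}. Their states have
post-selection probability $\binom{2N-1}{k}^{-2}$, which is at best
$16^{-k+o(k)}$. We know of no higher probability for $k\geq2$, and of no
determination of the optimum. Here we find the optimum, show that it can be
arbitrarily close to one, and establish how much is lost without
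entanglement. Our results are theoretical.

Consider $m$ particles, $N>m$ boxes, and a reservoir that plays the part of
box C and is never opened. Let $n_j$ project onto the states in which box $j$
holds at least one particle, and put $v_j=1-n_j$. For a set $S$ of boxes we
write $n_S=\prod_{j\in S}n_j$ and $v_S=\prod_{j\in S}v_j$. The number of
empty boxes, $H=\sum_jv_j$, is always at least
\begin{equation}
d=N-m\geq1 .
\end{equation}
We allow any initial state $\rho$, ancillas included, and any post-selection
effect $0\leq F\leq1$ with $P=\tr F\rho>0$. As usual, free evolution between
the two selections is neglected. The weak value of an operator $A$ is
$A_W=\tr(FA\rho)/P$, and $\langle A\rangle=\tr\rho A$ is its ordinary mean.

To open the boxes in $S$ is to perform the ideal (L\"uders) measurement of
every $n_j$ with $j\in S$. The \emph{joint box problem} asks for $\rho$ and $F$
such that, whichever $k$ boxes are opened, all are found occupied in every
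post-selected run. Clearly $k\leq m$, and we assume $1\leq k\leq m<N$
throughout. The three-box problem has $(m,N,k)=(1,2,1)$.

An outcome with projector $\Pi$, followed by a successful post-selection, has
probability $\|F^{1/2}\Pi\rho^{1/2}\|^2$ in the Hilbert--Schmidt norm. The
projectors of the unwanted outcomes span the same space as the $v_S$ with
$1\leq|S|\leq k$. The requirement is therefore equivalent to
\begin{equation}
F^{1/2}v_S\,\rho^{1/2}=0\quad\text{for }1\leq|S|\leq k. \label{cond}
\end{equation}
It implies that all joint weak probabilities $(n_S)_W$ with $|S|\leq k$ equal
$+1$. For pure initial and final states the converse also holds.

Equation~(\ref{cond}) fixes the response of much more general probes. Let
$V(v_1,\dots,v_N)$ be a polynomial of degree at most $k$ whose coefficients
act on a probe. Then
\begin{equation}
F^{1/2}V\rho^{1/2}=F^{1/2}\rho^{1/2}\otimes V(0,\dots,0). \label{probe}
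\end{equation}
The post-selection still succeeds with probability $P$, and the probe evolves
exactly as if all $N$ boxes were full. A pointer on box $j$, with momentum
$\hat p_j$ and coupling $K_j$, contributes the factor
$v_j+n_je^{-iK_j\hat p_j}$, of degree one. So does a photon sent toward the
boxes in any superposition. Equation~(\ref{probe}) thus covers $k$ pointers
of any strength, $k$ photons in any state, and any adaptive sequence of $k$
such interactions, as in the polynomial method for quantum queries
\cite{beals}. If pointers are attached to all $N$ boxes at once, their
evolution agrees with that for full boxes through order $k$ in the couplings.

We treat the problem in two parts. In the first, the states are unrestricted.
Our main result is that the largest post-selection probability is
\begin{equation}
P_*=E^{-2}, \label{main}
\end{equation}
where
\begin{equation}
E=\max\{f(0):\ |f(h)|\leq1\text{ for }h=d,\dots,N\} \label{E}
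\end{equation}
and $f$ runs over real polynomials of degree at most $k$. The maximum is
finite because there are $m+1>k$ constraint points. We evaluate it below.

To prove the upper bound, apply the Cauchy--Schwarz inequality to
$F^{1/2}\rho^{1/2}$ and $F^{1/2}A\rho^{1/2}$ and use $F\leq1$. This gives
\begin{equation}
P\,|A_W|^2\leq\langle A^\dagger A\rangle . \label{cs}
\end{equation}
(For the trade-off between $P$ and a single weak value, see also
Ref.~\cite{pang}.) The operator $f(H)$ equals $f(0)$ plus a real combination of
the $v_S$ with $1\leq|S|\leq k$. Its weak value is therefore $f(0)$, and
\begin{equation}
P\,f(0)^2\leq\langle f(H)^2\rangle . \label{master}
\end{equation}
For the maximizer in Eq.~(\ref{E}) the right side is at most one, so
$P\leq E^{-2}$. The argument needs only $\mathrm{Re}\,(n_S)_W=1$ for
$|S|\leq k$. The bound thus holds even if one asks for no more than the correct
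joint weak probabilities.

To attain it, we use linear-programming duality: $E$ is the minimum of
$\sum_h|w_h|$ over real weights $w_d,\dots,w_N$ such that
\begin{equation}
\sum_hw_hf(h)=f(0)\quad\text{whenever }\deg f\leq k. \label{w}
\end{equation}
There are $k+1$ constraints, so some minimizer has at most $k+1$ nonzero
weights. Let $|h\rangle$ be the Dicke state formed by superposing equally all
arrangements with $h$ empty boxes, one particle in each remaining box, and
$h-d$ particles in the reservoir. With minimizing weights, prepare and
post-select
\begin{align}
|\psi_i\rangle&=\sum_h\sqrt{|w_h|/E}\;|h\rangle,\nonumber\\
|\psi_f\rangle&=\sum_h\operatorname{sgn}(w_h)\sqrt{|w_h|/E}\;|h\rangle .
\label{states}
\end{align}
Both are normalized, and for $|S|=s$,
\begin{equation}
\langle\psi_f|v_S|\psi_i\rangle
=\frac1E\sum_hw_h\binom hs\Big/\binom Ns .
\end{equation}
By Eq.~(\ref{w}) this is $1/E$ for $s=0$ and zero for $1\leq s\leq k$. Hence
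Eq.~(\ref{cond}) holds with $P=E^{-2}$, which proves Eq.~(\ref{main}). No box
ever holds two particles in these states, so the measurement may equally well
count them.

The weight $w_h$ is the weak probability that $H=h$. In any solution, the real
parts of these weak probabilities obey Eq.~(\ref{w}). Their negative values
must therefore add up to at least $(E-1)/2$ in magnitude, and the states
(\ref{states}) attain this minimum too. For $(1,2,1)$ we have $w_1=2$ and
$w_2=-1$, and recover the three-box states.

A less familiar case is $(5,6,2)$. The weights $w_1=9/5$, $w_3=-1$, $w_6=1/5$
satisfy Eq.~(\ref{w}), and the polynomial $f(h)=(h-3)(h-4)/3-1$ shows that
their norm, $3$, is minimal. Five particles can thus fill any \emph{pair} of
six boxes with certainty, at the same rate $1/9$ as in the original problem.

The mathematical setting is a known one. Programs such as Eq.~(\ref{E}) govern
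approximate inclusion--exclusion and the approximate degree of the AND
function, where the weights are called dual polynomials \cite{degree}.
Extrapolation by a post-selected superposition goes back to
Ref.~\cite{timetrans}. What Eq.~(\ref{main}) adds is that this program gives
the exact cost of the box paradox, over all states and post-selections.

For $k=m$, the case of Ref.~\cite{shutter}, Eq.~(\ref{w}) has a unique
solution, given by Lagrange interpolation:
$|w_{N-j}|=\binom Nj\binom{N-1-j}{m-j}$. Therefore
\begin{equation}
E=\sum_{j=0}^m\binom Nj\binom{N-1-j}{m-j}
=[z^m]\frac{(1+z)^N}{(1-z)^d}, \label{km}
\end{equation}
where $[z^m]$ extracts a Taylor coefficient. In Ref.~\cite{shutter}, shutter
$r=1,\dots,m$ has weak probability $1/r$ in each box, and its two states have
overlap $r/(2N-r)$. That scheme satisfies Eq.~(\ref{cond}), since
$(v_S)_W=\prod_r(1-|S|/r)$. Its inverse overlap is
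$\binom{2N-1}{m}=[z^m](1-z)^{-N-d}$. The coefficients of $(1-z)^{-N}$ equal
those of $(1+z)^N$ at orders zero and one, and exceed them at all higher
orders. The scheme is thus optimal for one shutter and strictly suboptimal
for two or more. For $N=k+1$, Eq.~(\ref{km}) gives
\begin{equation}
P_*=(2^{k+1}-1)^{-2}, \label{small}
\end{equation}
which decays as $4^{-k}$ rather than $16^{-k}$.

Far more is gained by taking $m\gg k$. Let $T_k$ be the Chebyshev polynomial,
and define
\begin{align}
\Gamma&=T_k(1+2d/m)=\cosh\big(2k\arsinh\sqrt{d/m}\,\big),\nonumber\\
\eta&=k^2(k^2-1)/(6m^2).
\end{align}
Then
\begin{equation}
(1-\eta)^2\,\Gamma^{-2}\leq P_*\leq\Gamma^{-2}, \label{cheb}
\end{equation}
where the upper bound always holds and the lower bound holds for $\eta<1$.

For the upper bound, put $X=m+2d$ and use $f(h)=T_k((X-2h)/m)$ in
Eq.~(\ref{E}). For the lower bound we follow the discretization idea of
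Ehlich and Zeller \cite{ez}. Round the $k+1$ extrema of $f$ on $[d,N]$ to the
nearest integers $h_0\leq\dots\leq h_k$. The endpoints stay fixed. Every
other extremum is a stationary point, and the argument of $T_k$ moves by at
most $1/m$. Since $|T_k''|\leq k^2(k^2-1)/3$ on $[-1,1]$, we have
$(-1)^if(h_i)\geq1-\eta>0$, so the $h_i$ are distinct. The weights
\begin{equation}
w_{h_i}=\prod_{l\neq i}\frac{h_l}{h_l-h_i}
\end{equation}
satisfy Eq.~(\ref{w}) and have sign $(-1)^i$. Thus
$\Gamma=\sum_iw_{h_i}f(h_i)\geq(1-\eta)\sum_i|w_{h_i}|$. Normalizing
Eq.~(\ref{states}) with these weights gives explicit states that achieve the
lower bound.

If $k^2d/m\to0$, then $\eta\to0$ and $\Gamma\to1$. Conversely,
$\Gamma\geq1+2k^2d/m$ by convexity. It follows that
\begin{equation}
P_*\to1\quad\Longleftrightarrow\quad k^2(N-m)/m\to0, \label{threshold}
\end{equation}
and that $P_*\to0$ if this ratio diverges. With $m=N-1$, at least one box is
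certainly empty. Yet any $k=o(\sqrt N)$ boxes are certainly all full, and
almost no runs are discarded. For $m=1000$, $N=1001$ and $k=10$,
Eq.~(\ref{cheb}) gives $0.684<P_*<0.687$. Fixing 990 of the particles in boxes
and applying Ref.~\cite{shutter} to the other ten gives
$\binom{21}{10}^{-2}\approx8\times10^{-12}$.

One formula covers all the remaining regimes. Put $M=m+1$, $b_l=M^2-l^2$ and
\begin{equation}
\Lambda=\exp\sum_{l=1}^k\arcosh\frac{X}{\sqrt{b_l}} .
\end{equation}
We claim that, for every $1\leq k\leq m<N$,
\begin{equation}
(k+1)^{-2}\leq P_*\Lambda^2\leq16k^5 . \label{uniform}
\end{equation}
The proof uses the discrete Chebyshev polynomials $t_l(x)$ \cite{szego}, whose
large-degree behavior has been studied by potential theory
\cite{rakhmanov}. We need a bound uniform in all three parameters, and derive it
directly.

The $t_l$ are orthogonal on $x=0,\dots,m$, with mean square
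$b_1\cdots b_l/(2l+1)$. They obey $t_0=1$, $t_1=2x-m$ and
\begin{equation}
(l+1)t_{l+1}=(2l+1)(2x-m)t_l-l\,b_l\,t_{l-1}.
\end{equation}
Set $x=N-h$, so that $h=0$ corresponds to $2x-m=X$. By the Cauchy--Schwarz
inequality, the largest $f(0)^2$ at unit mean square on the grid is
\begin{equation}
Z=\sum_{l=0}^k\frac{(2l+1)\,t_l(N)^2}{b_1\cdots b_l}.
\end{equation}
The maximum of $f^2$ on the grid lies between its mean and $M$ times its mean.
Hence $Z/M\leq E^2\leq Z$.

Let $\kappa_l=t_l(N)/t_{l-1}(N)$, $\sigma_l=\sqrt{X^2-b_l}$ and
$R_l=X+\sigma_l$. Then $\Lambda=\prod_{l\leq k}R_l/\sqrt{b_l}$ and
$b_l/R_l=X-\sigma_l$. The recurrence reads
\begin{equation}
(l+1)\kappa_{l+1}=(2l+1)X-l\,b_l/\kappa_l,\quad\kappa_1=X.
\end{equation}
If $X\leq\kappa_l\leq R_l$, then $X-\sigma_l\leq b_l/\kappa_l\leq X$, and so
$X\leq\kappa_{l+1}\leq R_l\leq R_{l+1}$. These bounds therefore hold for all
$l\leq k$.

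Next put $D_l=l(R_l-\kappa_l)$. Since $X\geq M+1$, we have
$\sigma_l\geq l+1$ and $\sigma_{l+1}-\sigma_l\leq1$. The recurrence gives
\begin{align}
D_{l+1}&=(l+1)(\sigma_{l+1}-\sigma_l)+\sigma_l
+\frac{b_lD_l}{\kappa_lR_l}\nonumber\\
&\leq2\sigma_l+XD_l/R_l .
\end{align}
Starting from $D_1=\sigma_1$, induction yields $D_l\leq2R_l$. Also
$R_l\leq2X$, so $\kappa_l/R_l\geq\max(1/2,\,1-2/l)$. The product of these
ratios over $l\leq k$ is at least $1/(2k^2)$. Keeping only the last term of $Z$
for a lower bound, and using $R_l\geq\sqrt{b_l}$ for an upper bound, we obtain
\begin{equation}
\Lambda^2/(2k^3)\leq Z\leq(k+1)^2\Lambda^2 .
\end{equation}
This proves the lower bound in Eq.~(\ref{uniform}), and the upper bound when
$M\leq k^2$.

When $M>k^2$, use $\arcosh(ab)\leq\arcosh a+\arcosh b$ to get
\begin{equation}
\ln\Lambda\leq k\arcosh(X/m)+\sum_{l=1}^k\artanh(l/M).
\end{equation}
Here $l/M\leq1/2$ and $\sum_ll/M\leq3/5$. As $\artanh y\leq y\ln3$ on
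$[0,1/2]$, the last sum is less than $\ln2$. Hence $\Lambda\leq4\Gamma\leq4E$,
which completes the proof of Eq.~(\ref{uniform}).

A high rate is only one measure of a paradox. Classical particles that are not
disturbed by inspection pass the test on $k$ randomly chosen boxes with
probability at most $q=\binom mk/\binom Nk$, with or without post-selection.
The three-box problem has $q=1/2$, whereas $q\to1$ in the limit
(\ref{threshold}). We therefore also ask for the best rate at a fixed classical
score. For fixed $\lambda>0$ and $k\to\infty$, the answer is
\begin{equation}
\sup_{m,N:\ q\leq e^{-\lambda}}P_*
=\exp\big[-(4+o(1))\sqrt{k\lambda}\,\big]. \label{fixedq}
\end{equation}
Even a paradox as strong as the original has a cost that is subexponential
in $k$.

To reach this value, take $N=\lceil me^{\lambda/k}\rceil$, so that
$q\leq(m/N)^k\leq e^{-\lambda}$, and let $m\to\infty$ in Eq.~(\ref{cheb}).
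Conversely, $1/q=\prod_{i<k}[1+d/(m-i)]$, so $q\leq e^{-\lambda}$ forces
$d/m\geq(1-k/m)\lambda/k$. If $m\geq k^{5/4}$, the upper bound in
Eq.~(\ref{cheb}) gives the claim. If $m<k^{5/4}$, then
$\ln\Lambda\geq\sum_l\artanh(l/M)\geq k^{3/4}/4$, and Eq.~(\ref{uniform})
gives a still smaller probability.

In the second part we ask what can be done without entangled sources. Suppose
that $\rho$ is a mixture of product states of the $m$ particles, each with its
own ancilla, while $F$ remains arbitrary. Let $P_{\rm sep}(k)$ be the supremum
of $P$ over such solutions and over all $m<N$. Our result is
\begin{equation}
\frac{2^{-k-1}}{e\sqrt{k+1}}\leq P_{\rm sep}(k)
\leq\frac{e\,(k+1)}{2^{k+1}-2}. \label{sep}
\end{equation}
Without the restriction on $\rho$, the same supremum equals one. In the example
with $k=10$ above, no separable preparation reaches $0.015$.

The unwanted outcomes must have probability zero in each component of the
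mixture, so it suffices to prove the upper bound for product states. The
particle positions are then independent. Dubhashi and Ranjan \cite{dr} proved
that the occupation numbers of independently placed balls are negatively
associated, even when the balls have different distributions. In particular,
for nonnegative functions of distinct occupation numbers that are all
nondecreasing or all nonincreasing, the mean of the product is at most the
product of the means. With $\mu=\langle H\rangle$, it follows that for all
$z>0$,
\begin{equation}
\langle z^H\rangle\leq\prod_j\big[1+(z-1)\langle v_j\rangle\big]
\leq e^{\mu(z-1)} .
\end{equation}
Take $z=h/\mu$ and use $h!\leq e\,h^{h+1/2}e^{-h}$. For every $h\geq1$ this gives
\begin{equation}
\Pr(H=h)\leq e^{h-\mu}\Big(\frac\mu h\Big)^h
\leq e\mu\cdot\frac{e^{-\mu}\mu^{h-1}}{(h-1)!}. \label{poisson}
\end{equation}
Since $H\geq1$ always, the distribution of $H-1$ is bounded everywhere by
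$e\mu$ times a Poisson distribution.

The Charlier polynomial
$c_k(x)=\sum_i\binom ki\binom xi\,i!\,(-\mu)^{-i}$ has mean square $k!/\mu^k$
in that Poisson distribution \cite{szego}. At $x=-1$ it equals
$(k!/\mu^k)\,Y$, with $Y=\sum_{l\leq k}\mu^l/l!$. Inserting $f(h)=c_k(h-1)$
into Eq.~(\ref{master}) and using Eq.~(\ref{poisson}), we find
\begin{equation}
P\leq\frac{e\,\mu^{k+1}}{k!\,Y^2}.
\end{equation}
The term of order $\mu^{k+1}$ in $Y^2$ is $\mu^{k+1}(2^{k+1}-2)/(k+1)!$, and
all other terms are positive. This is the upper bound in Eq.~(\ref{sep}).

For the lower bound, let $s=k+1\leq m$ and $N=m+1$. Prepare particle $r$ in
$\sqrt{1-\epsilon}\,|r\rangle+\sqrt\epsilon\,|N\rangle$, where the kets label
boxes. Write $y_r=1$ if it is in box $N$ and $y_r=0$ otherwise. The initial
state is $\sum_y\sqrt{\pi(y)}\,|y\rangle$, with $\pi$ a product distribution.
Define
\begin{equation}
g(y)=\binom ms^{-1}\sum_{|J|=s}\ \prod_{r\in J}(1-y_r/\epsilon),
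\end{equation}
and post-select the state proportional to
$\sum_{y\neq0}g(y)\sqrt{\pi(y)}\,|y\rangle$.

The factors $1-y_r/\epsilon$ are independent, with mean zero and variance
$(1-\epsilon)/\epsilon$. Hence $g$ is orthogonal to every polynomial $a(y)$ of
degree at most $k$. As $g(0)=1$,
\begin{equation}
\sum_{y\neq0}\pi(y)g(y)a(y)=-\pi(0)a(0).
\end{equation}
If $N\notin S$, then $v_S=\prod_{r\in S}y_r$ and this identity gives
Eq.~(\ref{cond}). If $N\in S$, then $v_S$ annihilates the final state, and
Eq.~(\ref{cond}) holds again. The choice $a=1$ gives the unnormalized overlap,
so
\begin{equation}
P\geq\frac{\pi(0)^2}{\sum_y\pi(y)g(y)^2}
=\binom ms\epsilon^s(1-\epsilon)^{2m-s}.
\end{equation}
With $\epsilon=s/(2m)$ and $m\to\infty$, the right side tends to
$(s/2)^se^{-s}/s!\geq2^{-s}/(e\sqrt s)$. This proves Eq.~(\ref{sep}).

Finally, suppose that the particles are post-selected individually as well,
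$\rho=\bigotimes_r\rho_r$ and $F=\bigotimes_rF_r$, as in
Ref.~\cite{shutter}. With the minimal number of particles, $m=k$, we have
\begin{equation}
P\leq9^{-k}, \label{nine}
\end{equation}
and equality is attainable for $N=k+1$. For two particles in three boxes, the
rate is thus $1/100$ for the earlier scheme, $1/81$ for the best independent
particles, and $1/49$ for the optimum (\ref{small}).

Let $u_r(S)$ be the weak probability that particle $r$ is in one of the boxes
of $S$. It is additive in $S$, and
\begin{equation}
G(S)\equiv(v_S)_W=\prod_{r=1}^k[1-u_r(S)].
\end{equation}
As in the hyperplane-covering argument of Alon and F\"uredi \cite{af}, we use
the fact that a polynomial of degree less than $l$ has zero alternating sum
over $\{0,1\}^l$. Fix a set $U$ of $k+1$ boxes. We know that $G(\emptyset)=1$ and
that $G$ vanishes on every other proper subset of $U$. Hence $|G(U)|=1$, that
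is, $\prod_r|a_r|=1$ with $a_r=1-u_r(U)$.

Each factor of $G$ must vanish on some $S_r\subset U$. Otherwise the product
of the other $k-1$ factors would have alternating sum $1$ over the subsets of
any $k$ boxes of $U$. Particle $r$ therefore has weak probabilities $1$,
$-a_r$ and $a_r$ in the three regions $S_r$, $U\setminus S_r$ and the outside
of $U$. A unitary that applies a suitable phase in each region has weak value
$1+2|a_r|\geq3|a_r|^{2/3}$. Equation~(\ref{cs}) then gives
$\tr F_r\rho_r\leq|a_r|^{-4/3}/9$, and the product over $r$ is
Eq.~(\ref{nine}).

Equality is reached by a chain of $k$ ordinary three-box systems, in which
particle $r$ uses boxes $r$ and $r+1$ as its rails A and B. Every nonempty
proper subset $S$ of the $k+1$ boxes contains exactly one member of some
adjacent pair. The corresponding factor of $G(S)$ vanishes, so
Eq.~(\ref{cond}) holds with $P=9^{-k}$. In this scheme, as in the other
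product-state schemes, a box may hold several particles, and the probe must
register only whether it is occupied.

We have solved the quantum box problem for joint measurements of any order.
The optimal rate is given exactly by Eq.~(\ref{main}), in closed form for
$k=m$ by Eq.~(\ref{km}), and to within a polynomial in $k$ for all parameters
by Eq.~(\ref{uniform}). Suitably entangled particles can be post-selected
almost without loss, whereas separable ones pay a factor of two for each
additional box opened, up to polynomial corrections. These statements concern
ideal states and exact certainty; they do not include losses in preparing or
detecting the states. We have not determined whether Eq.~(\ref{nine}) remains
true for independent particles when $m>k$, where our bound is
Eq.~(\ref{sep}). The simplest new case for an experiment is the two-link
chain. It needs two copies of the interferometer of Ref.~\cite{rls}, with one
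probe shared between two of their rails, and it should show a joint weak
probability of $+1$ for every pair of three boxes that contain at most two
photons between them.

\end{document}
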